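# From dangling trees to communities in two unaligned sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weak recovery of two communities from two correlated sparse block models whose vertex correspondence is hidden. Each graph has constant mean degree $d$ and signal strength $\theta$, and shares a fraction $s$ of its edges with the other. We prove that the second graph lowers the Kesten–Stigum threshold $d\theta^2=1$ if and only if $ds>1$. In the limit of large degree we locate the threshold at $d\theta^2(1+(1-s)\rho)=1$, where $\rho$ is the density of the 2-core of the intersection graph. When $s^2$ exceeds Otter's constant, a tree matching algorithm reaches this threshold in polynomial time.

**Keywords:** community detection, correlated block models, tree matching, Kesten–Stigum threshold

## Introduction

Community recovery consists in inferring a hidden partition from a network. Two networks on the same population should reveal more than one. If they are anonymized, however, their edges can be pooled only at vertices that one manages to identify, and in sparse graphs a positive fraction of the vertices cannot be identified.

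We work in the correlated block model. Fix $d>0$ and $s,\theta\in(0,1)$, and put
$$c=ds,\qquad b=d(1-s),\qquad D=c+2b,\qquad \kappa=d\theta^2 .$$
Draw $\sigma$ uniformly in $\{\pm1\}^n$ and let $w_{ij}=1+\theta\sigma_i\sigma_j$. Independently for each pair $\{i,j\}$:

- with probability $cw_{ij}/n$, it is a *common* edge;
- with probability $bw_{ij}/n$ for each $a\in\{1,2\}$, it is a *private* edge of type $a$;
- otherwise it is not an edge.

Write $I,P_1,P_2$ for these three graphs and $U$ for their union. We observe $G_1=I\cup P_1$ and $G_2=\pi(I\cup P_2)$, where $\pi$ is a hidden uniform permutation. Equivalently, $G_1$ and $G_2$ are subsampled at rate $s$ from one parent block model.

The *overlap* of an estimator $\hat\sigma\in\{\pm1\}^n$ is $|\langle\hat\sigma,\sigma\rangle|/n$. Weak recovery is *possible* if some estimator has overlap at least a fixed $\delta>0$ with high probability (w.h.p.). It is *impossible* if the overlap of every estimator tends to $0$ in probability.

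From $G_1$ alone, weak recovery is possible exactly when $\kappa>1$ [Mas14, MNS15, MNS18]. If $\pi$ were known, one would use $U$ and the condition would be $\kappa(2-s)>1$. Rácz and Sridhar [RS21] and Gaudio, Rácz and Sridhar [GRS22] treated exact recovery with hidden $\pi$ at logarithmic degree. They left open what the second graph is worth at constant degree.

### Objectives and main results

Let $\beta$ be the survival probability of a $\mathrm{Poi}(c)$ branching process. Set $x=c\beta$, $u=c\theta^2$, $v=b\theta^2$, and
$$q_\ell=\mathbb P\big(\mathrm{Poi}((\ell+1)x)\le1\big),\qquad \rho=1-q_0,\qquad \Phi(u,v,x)=v\sum_{\ell\ge0}u^\ell(2-q_\ell).$$
The number $\rho=\rho(c)$ is the limiting density of the 2-core of $I$. Our first result decides, at every degree, whether the second graph helps.

**Theorem I.**

1. *If $ds\le1$, weak recovery is possible when $\kappa>1$ and impossible when $\kappa\le1$.*
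2. *If $ds>1$, weak recovery is possible whenever $\Phi>1$. This condition holds for all $\kappa$ in an interval $(\kappa_0,1]$ with $\kappa_0=\kappa_0(d,s)<1$.*

For example, with $d=2$ and $s=3/4$, recovery is possible for $\kappa\ge0.88$. Even knowing $\pi$ would not allow $\kappa\le0.8$.

**Theorem II.** *Fix $\kappa$ and let $d\to\infty$, after $n\to\infty$, in one of two regimes:*

- *(a) $ds=c>1$ is fixed, and $\kappa_*=1/(1+\rho(c))$;*
- *(b) $s$ is fixed, and $\kappa_*=1/(2-s)$.*

*If $\kappa>\kappa_*$, there is $\delta>0$ such that, for all large $d$, some estimator has overlap at least $\delta$ w.h.p. If $\kappa<\kappa_*$, then for every $\delta>0$ and all large $d$, every estimator has overlap below $\delta$ w.h.p.*

In both regimes $\kappa_*$ is the limit of $1/(1+(1-s)\rho(ds))$. It is the 2-core of $I$ that appears here, and not its giant component.

**Theorem III.** *Let $\alpha\approx0.338$ be Otter's constant, $s>\sqrt\alpha$ and $\kappa>1/(2-s)$. For all large $d$, a polynomial-time algorithm achieves $\mathbb E\langle\hat\sigma,\sigma\rangle^2=\Omega(n^2)$.*

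To our knowledge, these are the first guarantees below the single-graph threshold for unaligned graphs of constant degree. They have two limits. For fixed $d$ with $ds>1$, we only place the threshold between $1/(2-s)$ and $\kappa_0$. Also, the estimator behind Theorems I.2 and II takes exponential time.

### Paper organization

Section 1 treats the limiting trees. Section 2 gives the algorithms and derives Theorems I–III. Detailed proofs are in the two appendices.

### Related work

Ganassali and Massoulié [GM20] study graph alignment. They compare neighborhoods by recursively matching children, and they accept a pair of vertices when it carries two disjoint large common subtrees (the *dangling trees trick*). This criterion resembles membership in the 2-core, where we glue the two graphs. Theorem II shows that, at large degree, gluing anywhere else gains nothing. We use the recursive matching for Theorem III, with the three-branch variant of [GLM24] and the tests of [GMS24].

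For correlated Erdős–Rényi graphs, partial alignment is impossible when $ds\le1$ [GLM21] and possible when $ds>1$ [DD23]. Our Theorem 2.1 adapts the densest-subgraph and orbit-counting method of [DD23, Du26] to block models. Our proof for $ds\le 1$ borrows from [GLM21] the exchange of small components.

Chai and Rácz [CR24] give efficient exact recovery at logarithmic degree. At constant degree, Chen, Ding, Gong and Li [CDGL26] prove low-degree hardness of detection for $s<\sqrt\alpha$ and $\kappa<1$. This suggests that the condition on $s$ in Theorem III is needed. Our tree estimator is of the linear type studied in [EKPS00]. Our converses use the second moment method of [MNS15, BMNN16] and a spread estimate in the style of [MNSZ22].

### Notations

$C$ denotes the 2-core of $I$, and $e_I(T)$ the number of edges of $I$ inside $T$. A *matching* is a partial injection $\mu:V(G_1)\to V(G_2)$, viewed as a set of pairs. Its score $\mathrm{ov}(\mu)$ is the number of edges of $G_1$ that it maps to edges of $G_2$. Algorithms know $(d,s,\theta)$ and may be randomized.

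## 1. Tree gluing and tree matching

### 1.1 Models of random trees

Let $\mathcal U$ be the Galton–Watson tree, rooted at $o$, in which each vertex has $\mathrm{Poi}(c)$ common children and $\mathrm{Poi}(b)$ private children of each type. The root label is uniform. Each child copies the label of its parent with probability $(1+\theta)/2$, independently of the shape. This is the local limit of $(U,\sigma)$.

The vertices reached from $o$ through common and type-$a$ edges form a $\mathrm{Poi}(d)$ tree $\mathcal T_a$. The pair $(\mathcal T_1,\mathcal T_2)$ is the correlated pair of [GM20].

A vertex belongs to the *core* of $\mathcal U$ if two edge-disjoint infinite common paths start from it. This is the limiting form of the dangling trees criterion. The root is in the core with probability $\rho$.

### 1.2 Gluing along the core

**Definition.** Given two graphs and a matching $\mu$, the *glued graph* $H(\mu)$ is their disjoint union with each matched pair identified and parallel edges merged. A *renewal edge* is an edge of $H(\mu)$ that has both ends glued and belongs to only one of the two graphs.

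On $\mathcal U$, the two graphs consist of the common and type-1 edges, and of the common and type-2 edges. Let $\mathcal H$ be obtained by gluing them along the core. Its renewal edges are the private edges between core vertices.

The private edges of a downward path in $\mathcal U$ cut it into *segments* of common edges. A segment may be a single vertex. The path is *traceable* if every segment lying between private edges of different types contains a core vertex. A traceable path between core vertices lifts to a path of the same length in $\mathcal H$.

Let $B_L$ be the expectation, given that $o$ is in the core, of $\sum\theta^{2\,\mathrm{length}}$. The sum runs over traceable paths from $o$ of length at most $L$ whose last edge is their only renewal edge.

**Proposition 1.1.** *$B_L$ is a function of $(u,v,x)$ that extends continuously to $u\ge0$, $v>0$, $x\in(0,\infty]$. On this domain, $\Phi>1$ implies $B_L>1$ for some $L$.*

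### 1.3 Reconstruction on the glued tree

Delete each renewal edge with probability $\gamma$. Declare each vertex a *seed* with probability $\varepsilon$, and reveal the labels of the seeds.

The *successors* of a glued vertex $o$ are the vertices $y$ such that the path from $o$ to $y$ in the remaining tree has length at most $L$ and has its last edge as its only renewal edge. Define
$$M_0(o)=\sigma_o\mathbf 1_{\{o\text{ is a seed}\}},\qquad M_{k+1}(o)=\sum_{y\text{ successor}}\theta^{\mathrm{dist}_{\mathcal H}(o,y)}M_k(y),$$
where $M_k(y)$ is computed in the subtree beyond $y$. Put $M_k(o)=0$ if $o$ is not glued.

**Theorem 1.2.** *Suppose $c>1$ and $\Phi>1$. There are $L,\gamma,\delta>0$ with the following property. For every $\varepsilon>0$ there are $k$ and a function $g:\mathbb R\to[-1,1]$, with $g(0)=0$, such that*
$$\mathbb E[\sigma_o\,g(M_k(o))]\ge2\delta .$$
*In Theorem II with $\kappa>\kappa_*$, the hypothesis holds for all large $d$, and $\delta$ can be taken independent of $d$.*

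**Proof outline.** The labels on $\mathcal H$ do not form a Markov chain, because $\mathcal H$ contains two unrecognized copies of some vertices. Across renewal edges, however, the structure regenerates exactly. This gives closed recursions for the first two moments of $M_k$ (Appendix A.2).

### 1.4 A recursive matching test

**Theorem 1.3.** *Let $s>\sqrt\alpha$ and let $d$ be large. There is a test on pairs of rooted trees of depth $R=O(\log\log n)$, computable in time polynomial in their size, such that:*

- *two independent $\mathrm{Poi}(d)$ trees pass with probability at most $n^{-5}$;*
- *the pair $(\mathcal T_1,\mathcal T_2)$ passes with probability at least $1/2$.*

**Proof outline.** A pair of trees passes if its children can be matched into two passing pairs. Each such step essentially squares the error (Appendix A.3).

## 2. Sparse community recovery

### 2.1 Algorithms and guarantees

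**Algorithm 1 (gluing).**

1. Find a matching $\hat\mu$ maximizing $\mathrm{ov}(\mu)-(1+\eta)|\mu|$.
2. Remove each renewal edge of $H(\hat\mu)$ with probability $\gamma$. Let $J$ be the set of removed edges.
3. Choose each vertex of $G_1$ as a seed with probability $\varepsilon$. For every labeling of the seeds, compute the candidate $f_i=g(M_k(i))$, $i\in V(G_1)$. Put $f_i=0$ if the ball of radius $kL$ around $i$ is not a tree.
4. Keep the candidate maximizing
$$S(f)=\sum_{\{i,j\}\in J}f_if_j-\frac{\gamma b}{n}\Big(\sum_if_i\Big)^2 .$$
5. Output independent signs with means $f_i$.

**Theorem 2.1.** *Let $c>1$ and $\varepsilon'>0$. If $\eta>0$ is small enough, then w.h.p. $\hat\mu$ differs from $\pi|_C$ in at most $\varepsilon'n$ pairs.*

**Theorem 2.2.** *If $c>1$ and $\Phi>1$, then Algorithm 1 with suitable constants has overlap at least $\delta/2$ w.h.p., with $\delta$ as in Theorem 1.2.*

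**Algorithm 2 (tree matching).**

1. Accept $(i,i')\in V(G_1)\times V(G_2)$ if both balls of radius $R+1$ are trees and there are three disjoint pairs of neighbors whose branches pass the test of Theorem 1.3.
2. Discard accepted pairs that share a vertex with another accepted pair.
3. Extend the remaining pairs to a bijection $\hat\pi$.

**Theorem 2.3.** *For $s>\sqrt\alpha$ and large $d$, w.h.p. $\hat\pi$ and $\pi$ differ on at most $\big(\mathbb P(\mathrm{Poi}(c/2)\le2)+o(1)\big)n$ vertices.*

The two converses are as follows.

**Theorem 2.4.** *If $c\le1$ and $\kappa\le1$, weak recovery is impossible.*

**Theorem 2.5.** *Fix $c>1$, $\kappa<1/(1+\rho(c))$ and $\delta>0$. For all large $d$, every estimator has overlap below $\delta$ w.h.p.*

### 2.2 Proof strategy

We use two standard facts throughout.

**Lemma 2.6.**

1. *Vertex averages of bounded local functions of $U$, the edge types, the labels, independent marks and the indicator of $C$ converge in probability to their expectations on $\mathcal U$.*
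2. *For all $r$ and $\varepsilon>0$ there is $\varepsilon'>0$ such that, w.h.p., every set of at most $\varepsilon'n$ vertices has at most $\varepsilon n$ vertices and edges of $U$ within distance $r$.*

*Proof.* Without the indicator of $C$, part 1 is the usual local coupling [MNS15]. Riordan's theorem on cores of inhomogeneous random graphs [Rio08] gives $|C|/n\to\rho$ in probability. Moreover, $C$ is contained in the set of vertices surviving $r$ rounds of leaf pruning in $I$. That set is local, and its density decreases to $\rho$ as $r\to\infty$. It can therefore replace $C$ with vanishing error. Part 2 follows from part 1 and the convergence of the mean degree. ∎

**Proof of Theorem I.** Part 1 is Theorem 2.4 together with the single-graph result. For part 2, apply Theorem 2.2. At $\kappa=1$ we have $u=s$ and $v=1-s$. If $c>1$, every $q_\ell$ is below $1$, so $\Phi>(1-s)\sum_\ell s^\ell=1$. Continuity in $\kappa$ gives $\kappa_0<1$. ∎

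**Proof of Theorem II.** The positive part follows from Theorems 1.2 and 2.2. The converse in regime (a) is Theorem 2.5. In regime (b), reveal $\pi$. Given $U$, the edge types are independent of $\sigma$. The graph $U$ is a block model with $D\theta^2=\kappa(2-s)<1$, so recovery is impossible. ∎

**Proof of Theorem III.** We use the following theorem of Ding, d'Orsi, Hua and Steurer [DdHS23]. For each fixed value $D\theta^2>1$ there is $\nu>0$, independent of $D$, with this property: a polynomial-time algorithm achieves $\mathbb E\langle\hat\sigma,\sigma\rangle^2=\Omega(n^2)$ on the block model of mean degree $D$, even after arbitrary changes to the edges incident to $\nu n$ vertices.

The graph $G_1\cup\hat\pi^{-1}(G_2)$ differs from $U$ only at edges incident to vertices where $\hat\pi\ne\pi$. By Theorem 2.3, for large $d$ there are w.h.p. fewer than $\nu n/2$ such vertices. ∎

## 3. Conclusion

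A second anonymized graph improves weak recovery exactly when the intersection graph is supercritical. At large degree, the gain is measured by the vertices with two dangling common trees. At a fixed degree with $ds>1$, finite trees attached to the core can also be partly identified. Determining their contribution, and hence the exact threshold at that degree, remains open.

## Appendix A. Detailed proofs for Section 1

### A.1 Proof of Proposition 1.1

Fix a word of edge types with $i$ common and $j$ private edges. The expected number of downward paths with this word is $c^ib^j$. By the Mecke formula, independent copies of $\mathcal U$ hang from the vertices of such a path.

Each path vertex therefore has an independent $\mathrm{Poi}(x)$ number of side branches that start an infinite common path. Whether a vertex is in the core depends only on these numbers along its own segment. A segment with $\ell$ edges contains a core vertex exactly when the numbers sum to at least $2$. This has probability $1-q_\ell$.

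Consider words ending in a private edge. The last vertex is in the core with probability $\rho$, independently of the rest. This factor cancels the conditioning on the root. Hence $B_L$ is the sum, over such words of length at most $L$, of $u^iv^j$ times the probability that:

- the path is traceable;
- its first vertex and its second-to-last vertex are in the core;
- no edge before the last is a renewal edge.

This is a finite sum, continuous on the stated domain.

Let $B_\infty=\sup_LB_L$. Let $\Sigma$ be the same sum with neither the length bound nor the third condition. Cutting paths at their renewal edges gives $\Sigma=\sum_{k\ge1}B_\infty^k$.

On the other hand, a segment followed by a private edge has total traceable weight $\Phi$. Indeed, the private type may stay the same, or it may change if the segment meets the core. Keep only the paths made of a core vertex, a private edge, $j$ such blocks, a core vertex and a last private edge. This gives
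$$\Sigma\ge\rho^2v^2\sum_{j\ge0}\Phi^j .$$
So $\Phi\ge1$ implies $B_\infty\ge1$.

If $\Phi>1$, apply this at some $v'<v$ for which $\Phi\ge1$ still holds. Every word contains a private edge, so $B_\infty(v)\ge(v/v')B_\infty(v')>1$. ∎

### A.2 Proof of Theorem 1.2

Choose $L$ and $\gamma$ with $B_*:=(1-\gamma)B_L>1$.

**Regeneration.** Consider a maximal common subtree of $\mathcal U$. If it has no core, it lifts to two disjoint copies in $\mathcal H$. Otherwise it lifts to its core with two copies of each pendant tree. Each private edge lifts to exactly one edge. Thus $\mathcal H$ is a forest, and the part of $\mathcal H$ beyond a renewal edge is built from the subtree of $\mathcal U$ below that edge.

Distinct successors have disjoint subtrees. Whether $y$ is a successor depends on its own subtree only through the event that $y$ is in the core. Given the rest of the tree and the labels of the successors, their subtrees are therefore independent copies of $\mathcal U$, conditioned on the root label and on the root being in the core.

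**Moments.** In this paragraph, expectations are conditional on $o$ being in the core. Put $m_k=\mathbb E[\sigma_oM_k]$ and $V_k=\mathbb EM_k^2$, so that $m_0=V_0=\varepsilon$. Write $h(y)=\mathrm{dist}_{\mathcal H}(o,y)$, and write $\mathrm{dist}$ for distance in $\mathcal U$. Two labels have correlation $\theta^{\mathrm{dist}}$, so
$$m_{k+1}=Am_k,\qquad V_{k+1}=BV_k+\Gamma m_k^2,$$
where, summing over successors,
$$A=\mathbb E\sum_y\theta^{h(y)+\mathrm{dist}(o,y)},\qquad B=\mathbb E\sum_y\theta^{2h(y)},\qquad \Gamma=\mathbb E\sum_{y\ne y'}\theta^{h(y)+h(y')+\mathrm{dist}(y,y')}.$$

Since $h(y)\ge\mathrm{dist}(o,y)$, we have $A\ge B$. Keeping only traceable paths gives $B\ge B_*$. The exponent in $\Gamma$ is at least twice the number of edges of the subtree of $\mathcal U$ spanned by $o,y,y'$. Consequently
$$\Gamma\le\Gamma_*:=\rho^{-1}\Big(\sum_{i=0}^L(2\kappa)^i\Big)^3 .$$

The ratio $r_k=V_k/m_k^2$ thus satisfies $r_{k+1}\le r_k/B_*+\Gamma_*$. For $k$ large in terms of $\varepsilon$,
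$$r_k\le r:=1+\Gamma_*B_*/(B_*-1).$$

Let $g(z)$ be $z/(2rm_k)$ clipped to $[-1,1]$. Using $(|z|-1)_+\le z^2/4$,
$$\mathbb E[\sigma_og(M_k)]\ge\frac1{2r}-\frac{r}{16r^2}\ge\frac1{4r}.$$
Removing the conditioning, we may take $\delta=\rho/(8r)$. This does not depend on $\varepsilon$.

**Large degree.** In regime (a), $(u,v,x)\to(0,\kappa,x)$, where $\Phi=\kappa(1+\rho)$. In regime (b), $(u,v,x)\to(\kappa s,\kappa(1-s),\infty)$. There $\Phi=2\kappa(1-s)/(1-\kappa s)$ if $\kappa s<1$, and $\Phi=\infty$ otherwise.

In both cases $\kappa>\kappa_*$ gives $\Phi>1$ at the limit. By lower semicontinuity, $\Phi>1$ for large $d$. By Proposition 1.1, one choice of $L$ and $\gamma$ keeps $B_*$ bounded away from $1$ for all large $d$. Hence $\delta$ is bounded below. ∎

### A.3 Proof of Theorem 1.3

We use the main positive result of [GMS24]. For $s>\sqrt\alpha$ and $d\ge d(s)$, there are tests of depth $r\to\infty$ whose pass probability tends to $0$ for independent trees and stays above some $p_0>0$ for correlated trees. By truncation, we may assume that each test accepts finitely many pairs of trees.

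Suppose a test has pass probabilities $a$ (independent trees) and $p$ (correlated trees). Define a test one level deeper: accept if the children of the two roots contain $h$ disjoint pairs whose subtrees pass. This is a bipartite matching problem. A first moment bound, and counting common children, give
$$a'\le(d^2a)^h/h!,\qquad p'\ge\mathbb P(\mathrm{Poi}(cp)\ge h).$$

Take $d$ large enough that $c\ge4$. With $h=1$, a number $j_0$ of steps depending only on $p_0$ and $c$ raises $p$ to at least $1/2$. These steps multiply $a$ by at most $d^{2j_0}$. Choose $r$ so that $d^4a\le1/e$ afterwards.

Now use $h=2$. The bound $p\ge1/2$ is preserved, since $\mathbb P(\mathrm{Poi}(2)\ge2)>1/2$. Also $d^4a'\le(d^4a)^2$. After $\lceil\log_2(5\log n)\rceil$ steps, $a\le n^{-5}$. The test is evaluated by dynamic programming over pairs of vertices. ∎

## Appendix B. Detailed proofs for Section 2

In B.1–B.3 we name the vertices of $G_2$ so that $\pi$ is the identity.

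### B.1 Proof of Theorem 2.1

**Step 1: few false pairs.** Let $F=\{i\in\mathrm{dom}\,\hat\mu:\hat\mu(i)\ne i\}$. Let $E$ be the set of edges counted by $\mathrm{ov}(\hat\mu)$ that meet $F$. Removing $F'$ from the domain cannot increase the objective, so
$$\text{every }F'\subset F\text{ meets at least }(1+\eta)|F'|\text{ edges of }E.\tag{1}$$
Moreover $E\cup\hat\mu(E)\subset U$, and w.h.p. $|U|\le Dn$. For fixed $\zeta>0$, we bound the expected number of pairs $(\mu,E)$ with these properties and $k:=|F|\ge\zeta n$.

For $i\in F$, let $\ell(i)\in\{2,3,\dots,\infty\}$ be its period under $\mu$. The number of cycles of $\mu$ in $F$ is $y=\sum_{i\in F}1/\ell(i)\le k/2$. To specify $\mu$, choose its domain, the set $F$, one vertex on each cycle, and the images of the other $k-y$ vertices of $F$. There are at most $8^nn^{k-y}$ choices.

Call a pair *antipodal* if some power of $\mu$ exchanges its ends. Each vertex lies in at most one such pair, so the antipodal part of $E$ has at most $2^n$ choices.

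The rest of $E$ splits into $j$ maximal runs $e,\mu e,\mu^2e,\dots$, of which $j_0$ are closed cycles. Put $t=|E|\le Dn$. The first elements and the lengths of the runs have at most $2^tn^{2j}/j!\le e^{O(n)}n^j$ choices. Each open run contributes one further pair to $E\cup\mu(E)$. Given $\sigma$, all these pairs lie in $U$ with probability at most $(2D/n)^{t+j-j_0}$.

For given $(k,y,t,j,j_0)$, the expected count is therefore at most
$$e^{O(n)}\,n^{(k-y)-(t-j_0)}.\tag{2}$$

Give an edge weight $1-1/m$ if it lies in a closed non-antipodal run of length $m$, and weight $1$ otherwise. The weights sum to $t-j_0$. In the first case $\mu^m$ fixes both ends of the edge. So an edge containing $i\in F$ always has weight at least $1-1/\ell(i)$.

Apply (1) to $F'=\{i:1-1/\ell(i)>z\}$ and integrate over $z\in[0,1]$. This gives $t-j_0\ge(1+\eta)(k-y)$. Thus (2) is at most $e^{O(n)}n^{-\eta\zeta n/2}$. There are polynomially many parameter choices, so $|F|=o(n)$ in probability.

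**Step 2: the true pairs cover the core.** Let $T=\mathrm{dom}\,\hat\mu\setminus F$, and write $\mathrm{ex}(T)=e_I(T)-|T|$. By Lemma 2.6, $o(n)$ edges meet $F$. Comparing $\hat\mu$ with the identity on $C$ gives
$$\mathrm{ex}(T)-\eta|T|\ge\mathrm{ex}(C)-\eta|C|-o(n).$$

Deleting the vertices outside $C$ in leaf-pruning order shows that $\mathrm{ex}(T)\le\mathrm{ex}(T\cap C)$. With $W=C\setminus T$, we also have $\mathrm{ex}(C)-\mathrm{ex}(T\cap C)=\Delta/2$, where
$$\Delta=\sum_{w\in W}(\deg_Cw-2)+e_I(W,C\setminus W)\ge0 .$$
Hence $\Delta/2\le\eta(|C|-|T|)+o(n)$. In particular, $|T|\le|C|+o(n)$ and $\Delta\le2\eta n+o(n)$.

Call a vertex of degree at least $3$ in $C$ a *branch vertex*. Let $N_L$ count the core vertices with no branch vertex within distance $L$ in $C$. From every other $w\in W$, follow a shortest path in $C$ to a branch vertex. Charge $w$ to the first edge leaving $W$, or to the branch vertex if there is no such edge.

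An edge receives at most $L$ charges. A branch vertex $z$ receives at most $1+L\deg_Cz\le4L(\deg_Cz-2)$. Therefore $|W|\le4L\Delta+N_L$.

A surviving $\mathrm{Poi}(c)$ tree has infinitely many ends almost surely. By Lemma 2.6, the limit of $N_L/n$ thus tends to $0$ as $L\to\infty$. Choose $L$, and then $\eta$, so that $|W|\le\varepsilon'n/3$ w.h.p. Then $|T\setminus C|=|T|-|C|+|W|\le\varepsilon'n/3+o(n)$, which finishes the proof. ∎

### B.2 Proof of Theorem 2.2

First run steps 2–4 with the ideal matching $\pi|_C$. Condition on $\sigma$, $I$, the seeds and the private edges outside $J$. All candidates are then fixed and supported on $C$. Apart from $O(n)$ pairs that are already edges, the pairs inside $C$ belong to $J$ independently, with probability $(2\gamma bw_{ij}/n)(1+O(1/n))$. Hence
$$\mathbb ES(f)=\frac{\gamma b\theta}{n}\langle f,\sigma\rangle^2+O(1).$$

Put $\tau=\gamma b\theta\delta^2/8$. By Bernstein's inequality, a given score deviates from its mean by more than $\tau n$ with probability at most $2e^{-an}$. Here $a>0$ does not depend on $\varepsilon$ or $k$.

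Choose $\varepsilon$ with $2\varepsilon\log2<a$. There are w.h.p. at most $2^{2\varepsilon n}$ candidates, so all scores are within $\tau n$ of their means. Now choose $k$ and $g$ from Theorem 1.2. By Lemma 2.6, the candidate built from the true seed labels has $\langle f,\sigma\rangle\ge\delta n$ w.h.p.

Next use $\hat\mu$, with the same seeds and the same deletion coins, one for each pair of vertices of $G_1$. Call a vertex *affected* if it is within distance $kL+1$ in $U$ of a vertex of a pair in $\hat\mu\,\triangle\,\pi|_C$. At an unaffected vertex, every candidate keeps its value. The set $J$ changes only at edges meeting affected vertices.

By Theorem 2.1 and Lemma 2.6, for small $\eta$ we have w.h.p. that:

- at most $\delta n/100$ vertices are affected;
- every score changes by at most $\tau n$.

For the selected seed labeling, the ideal candidate therefore has mean score at least
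$$\gamma b\theta\delta^2n-4\tau n-O(1)=\tfrac12\gamma b\theta\delta^2n-O(1).$$
So it satisfies $|\langle f,\sigma\rangle|\ge(\delta/\sqrt2-o(1))n$. Passing to the actual candidate costs at most $\delta n/50$, and rounding costs $o(n)$. ∎

### B.3 Proof of Theorem 2.3

Since $R=O(\log\log n)$, the standard neighborhood estimates [GM20, MNS15] apply. W.h.p. all balls of radius $R+1$ in $U$ have $(\log n)^{O(1)}$ vertices. Also, all but $o(n)$ vertices are *good*, meaning that their ball of radius $3(R+1)$ is a tree.

The balls around two given vertices can be coupled with independent copies of $\mathcal U$, with error $o(1)$. The root has a Poisson number of passing common children, with mean at least $c/2$. By Chebyshev's inequality, at least $(\mathbb P(\mathrm{Poi}(c/2)\ge3)-o(1))n$ true pairs are accepted. It remains to show that no false pair contains a good vertex.

Suppose $(i,i')$ is accepted, with $i\ne i'$ and one of them good. If their balls of radius $R+1$ in $U$ meet, both lie in one tree. The path from $i$ to $i'$ in that tree uses one edge at each end. One of the three pairs of branches avoids both edges. So in every case there are neighbors $j,j'$ whose branches, in $G_1-i$ and $G_2-i'$, are vertex-disjoint trees that pass the test.

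Fix $i,j,i',j'$, and condition on labels with $|\sum_y\sigma_y|\le n^{2/3}$. Explore the first branch. Then explore the second among the unused vertices. No pair is examined twice.

While polylogarithmically many vertices are used, each offspring number is a sum of independent Bernoulli variables with total mean $d(1+O(n^{-1/3}))$. Any given pair of trees of polylogarithmic size therefore arises with at most $1+o(1)$ times its probability under two independent $\mathrm{Poi}(d)$ processes. The bad event for this quadruple thus has probability at most $2n^{-5}$. A union bound over $n^4$ quadruples concludes. ∎

### B.4 An exponential converse

From now on we take $I,P_1,P_2$ independent given $\sigma$. This changes the law of the two edge indicators of each pair by $O(n^{-3})$ in $\chi^2$-divergence. The law of $(\sigma,G_1,G_2)$ therefore changes by $o(1)$ in total variation.

**Lemma B.1.** *Let $\xi$ be a uniform sign vector that includes $\sigma$ among its coordinates. Let an observation have likelihood ratio $\Lambda_\xi$ with respect to a law $\mathbb P_0$. Suppose that, for an independent copy $\xi'$,*
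$$\mathbb E_{\xi,\xi'}\Big[\mathbb E_0(\Lambda_\xi\Lambda_{\xi'})\,\mathbf 1\{|\langle\sigma,\sigma'\rangle|\ge\delta^2n/2\}\Big]\le e^{-4\zeta n}.$$
*Then every estimator has overlap at least $\delta$ with probability at most $(4/\delta)e^{-\zeta n}$.*

*Proof.* Let $\bar\Lambda=\mathbb E_\xi\Lambda_\xi$. Under the true law, $\bar\Lambda<e^{-2\zeta n}$ has probability at most $e^{-2\zeta n}$. Splitting on this event, two independent posterior samples satisfy $\langle\sigma,\sigma'\rangle\ge\delta^2n/2$ with probability at most $2e^{-2\zeta n}$.

Let $p$ be the posterior probability of $\langle\hat\sigma,\sigma\rangle\ge\delta n$. Conditioned on this event, the posterior mean has squared norm at least $\delta^2n$. Two conditioned samples therefore satisfy $\langle\sigma,\sigma'\rangle\ge\delta^2n/2$ with probability at least $\delta^2/2$. Hence $\mathbb Ep^2\le4\delta^{-2}e^{-2\zeta n}$. Apply the same bound to $-\hat\sigma$. ∎

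For one block model of mean degree $a$, with $\mathbb P_0=G(n,a/n)$,
$$\mathbb E_0(\Lambda_\sigma\Lambda_{\sigma'})=\prod_{i<j}\Big(1+\frac{a\theta^2}{n-a}\sigma_i\sigma_j\sigma'_i\sigma'_j\Big)\le\exp\Big(\frac{a\theta^2\langle\sigma,\sigma'\rangle^2}{2(n-a)}\Big).\tag{3}$$
Also $\mathbb P(\langle\sigma,\sigma'\rangle=zn)\le e^{-n(z^2/2+z^4/12)}$. So if $a\theta^2\le1$, Lemma B.1 applies for every $\delta>0$, with some $\zeta=\zeta(\delta)>0$.

### B.5 Proof of Theorem 2.4

Let $Z$ be the isomorphism type of the graph $I$ with its vertices marked by $\sigma$. Given $(\sigma,I,P_1)$, the image of $(I,\sigma)$ under $\pi$ is a uniform relabeling of $Z$. The graph $\pi(P_2)$ is then a block model on the relabeled signs. So $G_2$ can be generated from $Z$ and independent randomness $\omega$.

Let $W$ be the union of the components of $I$ with more than $L$ vertices. Fix $\varepsilon>0$. Since $c\le1$, Lemma 2.6 shows that for large $L$, w.h.p. $|W|\le\varepsilon n$ and $G_1[W]$ has at most $\varepsilon n$ edges.

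Given $G_1$, the type $Z$ is determined by:

- the set $W$ and the labels on it;
- the subset $I[W]$ of $G_1[W]$;
- the number of marked components of each type with at most $L$ vertices.

These data take at most $e^{\psi(\varepsilon)n}$ values, where $\psi(\varepsilon)\to0$ as $\varepsilon\to0$.

Thus any estimator coincides w.h.p. with one of $e^{\psi(\varepsilon)n}$ estimators based on $(G_1,\omega)$ alone. Take $\psi(\varepsilon)<\zeta(\delta)$, and apply Lemma B.1 with a union bound. The probability that any of these estimators has overlap at least $\delta$ is $o(1)$. This conclusion is unaffected by the change of model in B.4. ∎

### B.6 Proof of Theorem 2.5

**Step 1: what we reveal.** Deleting the core edges from $I$ leaves a forest, each tree of which contains at most one core vertex. Let $K$ be the union of $C$ and of those trees with more than $L$ vertices. In $\mathcal U$ the corresponding trees are almost surely finite.

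Choose $\rho'>\rho$ with $\kappa(1+\rho')<1$. By Lemma 2.6, for some $L$ depending only on $c$ and $\rho'$, the following event $\mathcal G$ holds w.h.p.:

- $|K|\le\rho'n$;
- $|\sum_{i\notin K}\sigma_i|\le\varepsilon_nn$, for a suitable sequence $\varepsilon_n\to0$;
- each label is carried by at least $n_0=e^{-c}n/3$ isolated vertices of $I$.

Let $F$ be the set of edges of $I$ that are not inside $K$. It is a forest whose trees have at most $L$ vertices, at most one of them in $K$.

Reveal $I$, $P_1$ and $\pi|_K$. We may then assume that $\pi$ is uniform among permutations fixing $K$ pointwise. Put $\tau=\sigma\circ\pi^{-1}$ and $Y=\pi(F\cup P_2)$. Since $G_2=I[K]\cup Y$, it suffices to consider estimators based on $(I,P_1,Y)$.

**Step 2: a decoupled model.** Define a law $\mathbb Q$ for $(\sigma,I,\tau,P_1,Y)$ as follows.

- The vector $\sigma$ is uniform, and $I\sim G(n,c/n)$ is independent of it.
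- The vector $\tau$ equals $\sigma$ on $K$ and consists of fresh uniform signs elsewhere.
- The graphs $P_1$ and $Y$ are independent block models of mean degree $b$, with labels $\sigma$ and $\tau$ respectively.

Condition on $I$ with $k=|K|\le\rho'n$, and put $m=n-k$. For two independent copies of $(\sigma,\tau)$, let $X_0$ be their inner product on $K$. Let $X_1$ and $X_2$ be the inner products of the $\sigma$'s and of the $\tau$'s outside $K$. Put
$$X^2=X_0^2/k+X_1^2/m+X_2^2/m,$$
omitting the first term if $k=0$. A given triple $(X_0,X_1,X_2)$ has probability at most $e^{-X^2/2}$.

The matrix $\begin{pmatrix}n&k\\k&n\end{pmatrix}$ has top eigenvalue $n+k$, so
$$(X_0+X_1)^2+(X_0+X_2)^2\le(n+k)X^2 .$$
By (3), the product of the two likelihood ratios has mean at most $\exp\big((\kappa(1+\rho')+o(1))X^2/2\big)$. Moreover, $|X_0+X_1|\ge\delta^2n/2$ forces $X^2\ge\delta^4n/4$.

Summing over the $O(n^3)$ triples, Lemma B.1 applies with some $\zeta>0$ that does not depend on $d$. If $\mathcal A$ is the event that the overlap is at least $\delta$, then
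$$\mathbb Q(\mathcal A\cap\mathcal G)\le(4/\delta)e^{-\zeta n}.\tag{4}$$

**Step 3: the pendant trees are hidden.** Write $d\mathbb P/d\mathbb Q=\Lambda_1\Lambda_2\Lambda_3$. The three factors correspond to $I$ given $\sigma$, to $\tau$ given $(\sigma,I)$, and to $Y$ given the rest.

The product formula in (3) gives $\mathbb E_{\mathbb Q}\Lambda_1^2\le e^{c\theta^2n}$. Under $\mathbb P$, the restriction of $\tau$ to the complement of $K$ is a uniform rearrangement of that of $\sigma$. Hence $\Lambda_2\le e^{o(n)}$ on $\mathcal G$.

Given $(\sigma,I,\tau)$, the permutation $\pi$ is uniform among those that fix $K$ and carry $\sigma$ to $\tau$. Let $\pi'$ be an independent copy. Every edge probability of $Y$ under $\mathbb Q$ is at least $p=b(1-\theta)/n$. Therefore the conditional second moment satisfies
$$\mathbb E_{\mathbb Q}\Lambda_3^2\le\mathbb E\,p^{-|\pi F\cap\pi'F|}\le\mathbb E_\pi\sum_{S\subset\pi F}p^{-|S|}\,\mathbb P(S\subset\pi'F).$$

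Root each tree of $S$ at its vertex in $K$, if it has one, and arbitrarily otherwise. Reveal the preimages under $\pi'$ from the roots outward. As long as $S\subset\pi'F$ remains possible, no isolated vertex of $I$ has been used. Each new preimage is then uniform among at least $n_0$ vertices.

For a non-root vertex, the preimage must be one of at most $L$ neighbors of the preimage of its parent. Thus $\mathbb P(S\subset\pi'F)\le(L/n_0)^{|S|}$. Since $|F|\le n$, on $\mathcal G$ we get
$$\mathbb E_{\mathbb Q}\Lambda_3^2\le\Big(1+\frac{L}{pn_0}\Big)^n\le\exp\Big(\frac{3Le^c\,n}{b(1-\theta)}\Big).$$

Now $\theta^2=\kappa/d$ and $b=d-c$. Altogether,
$$\mathbb E_{\mathbb Q}\big[(d\mathbb P/d\mathbb Q)^2\mathbf 1_{\mathcal G}\big]\le e^{O(n/d)+o(n)},$$
where the implied constant depends only on $c$, $\kappa$ and $L$. For large $d$ this is at most $e^{\zeta n/2}$. By the Cauchy–Schwarz inequality and (4), $\mathbb P(\mathcal A\cap\mathcal G)=O(e^{-\zeta n/4})$. Since $\mathcal G$ holds w.h.p., $\mathbb P(\mathcal A)\to0$. ∎
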